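\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Crown solutions for Coron's problem]{A short construction of crown-shaped solutions for Coron's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Deng and Musso: in a bounded domain of $\R^n$, $n\ge3$, with a small round hole, the critical equation $\Delta u+|u|^{4/(n-2)}u=0$ has high energy Dirichlet solutions modelled on the sign-changing crown solutions of del Pino, Musso, Pacard and Pistoia. We work on the sphere, in the unweighted space $L^{n/(n-1)}$. There the construction rests on one expansion of the Green operator, which follows from the maximum principle.
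\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain with $0\in\Omega$. Put $\Omega_\ep=\Omega\setminus\overline{B(0,\ep)}$ and $p=\frac{n+2}{n-2}$. Coron's problem is
\begin{equation}\label{P}
\Delta u+|u|^{p-1}u=0\quad\text{in }\Omega_\ep,\qquad u=0\quad\text{on }\partial\Omega_\ep .
\end{equation}
The hole matters. A star-shaped domain carries no positive solution \cite{Po}, whereas Coron \cite{Co} found one in $\Omega_\ep$ for small $\ep$, and Bahri and Coron \cite{BC} found one whenever the domain has nontrivial $\mathbb Z_2$-homology. Sign-changing solutions were obtained in \cite{MP,GMP,CMP} by superposing rescaled copies of the bubble
\[
U(y)=\alpha_n(1+|y|^2)^{-\frac{n-2}2},\qquad \alpha_n=[n(n-2)]^{\frac{n-2}4}.
\]

Deng and Musso \cite{DM} used instead a single sign-changing solution of
\begin{equation}\label{entire}
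\Delta Q+|Q|^{p-1}Q=0\quad\text{in }\R^n,
\end{equation}
the crown $Q_k$ of \cite{DMPP}. It consists of $U$ surrounded by $k$ sharp negative bubbles. If
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1},\qquad S_n=E(U),
\]
then $E(Q_k)=(k+1)S_n(1+o(1))$ as $k\to\infty$. Our purpose is to prove their theorem in a simpler way.

Let $\Gamma(x)=\gamma_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and let $\Gamma(x-z)-H(x,z)$ be the Green function of $\Omega$. We set
\begin{equation}\label{lambda}
\la=d_0\sqrt\ep,\qquad d_0=\big(\gamma_n/H(0,0)\big)^{\frac1{2n-4}} .
\end{equation}

\begin{theorem}\label{main}
There is $k_0$ such that, for every $k\ge k_0$ and every $\ep$ in some interval $(0,\ep_k)$, problem \eqref{P} has a sign-changing solution of the form
\begin{equation}\label{shape}
u_\ep(x)=\la^{-\frac{n-2}2}\Big[Q_k\Big(\frac{R_\ep x}\la\Big)+e_\ep(x)\,U\Big(\frac x\la\Big)\Big],
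\qquad |e_\ep(x)|\le o(1)+C\Big(\frac{\ep^{n-2}}{|x|^{n-2}}+|x|^{n-2}\Big).
\end{equation}
Here $R_\ep\in SO(n)$, $C$ is independent of $\ep$, and $o(1)\to0$ uniformly in $\Omega_\ep$ as $\ep\to0$. In addition, $u_\ep-\la^{-\frac{n-2}2}Q_k(R_\ep\,\cdot/\la)\to0$ in $\mathcal D^{1,2}(\R^n)$, and
\begin{equation}\label{energy}
E(u_\ep)=E(Q_k)+O(\ep^{\frac{n-2}2}).
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{DM}, with $d_\ep\equiv d_0$. The statement printed there needs four corrections.

(i) The argument $x/(\ep d_\ep^2)$ is a misprint for $x/(d_\ep\sqrt\ep)$, the scale used throughout that paper.

(ii) The constant $(k+1)S_n$ must be read as $E(Q_k)$, which is the constant $c_1$ of \cite[Proposition 4.1]{DM}.

(iii) The error is written there as a factor $1+o(1)$. This cannot hold up to $\partial\Omega_\ep$, where $u_\ep$ vanishes. Formula \eqref{shape} gives that factor uniformly for $\ep\ll|x|\ll1$, away from the nodal set of the profile. If the profile is replaced by its projection onto $H^1_0(\Omega_\ep)$, our proof gives $e_\ep=o(1)$ in all of $\Omega_\ep$.

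(iv) The rotation is a parameter of the proof in \cite{DM}, but is not displayed in the statement. It cannot be omitted: Proposition \ref{rot} gives a domain for which $R_\ep=I$ is impossible.
\end{remark}

The only earlier proof we know is that of \cite{DM}. It uses weighted norms that depend on the dimension, estimates of the parameter derivatives of the remainders, a term by term expansion of the energy, and the Gram matrix of $3n$ kernel elements. We need none of these. On the sphere the profile is bounded, so the nonlinearity can be truncated and the equation solved in $L^s$, $s=\frac n{n-1}$. In that space the whole perturbation, boundary layers included, has size $\kappa\sim\ep^{(n-2)/2}$. Nonlinear terms then contribute $O(\kappa^s)=o(\kappa)$, and the gradient of the reduced energy can be read from one identity.

About $Q_k$ we quote the same results as \cite{DM} does: its construction \cite{DMPP} and its nondegeneracy \cite{MW}. No result of \cite{DM} is used, but the profile, the scale, and the idea of a saddle that is a minimum in the scale come from there. The variational reduction near a critical manifold is classical, see \cite{AB}, as is the passage to the sphere, see \cite{Di}. Expansions of Green operators around small holes are familiar from Ozawa's work \cite{Oz}. For the Brezis--Nirenberg problem with $n\ge5$, Neves, Pistoia and Wang \cite{NPW} already reduce with redundant conformal parameters and find a critical point in a compact block. We use both devices, the second in the elementary form of Wa\.zewski \cite{Wa}.

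Section \ref{blocks} describes the crown on the sphere. Section \ref{green} expands the Green operator, and Section \ref{lead} studies the leading term of the energy. Theorem \ref{main} is proved in Section \ref{scheme}, using two propositions established in Sections \ref{lin} and \ref{nonlin}. The Appendix checks the hypothesis of \cite{MW} in every dimension and justifies (iv).

\section{Building blocks: the crown solutions on the sphere}\label{blocks}

We quote the following facts, valid for all large $k$.

\smallskip
\noindent\textbf{(Q1)} (\cite{DMPP}; see also \cite[Sections 1--2]{MW}.) $Q_k\in\mathcal D^{1,2}(\R^n)$ is a sign-changing solution of \eqref{entire}. It is even in $y_2,\dots,y_n$, and invariant under the Kelvin transform and the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. Uniformly in $\R^n$ as $k\to\infty$,
\[
\Big|Q_k-U+\sum_{j=1}^kU_j\Big|\le o(1)\Big(U+\sum_{j=1}^kU_j\Big),\qquad U_j(y)=\mu_k^{-\frac{n-2}2}U\Big(\frac{y-\xi_j}{\mu_k}\Big).
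\]
Here the $\xi_j$ lie on the circle $|y|^2=1-\mu_k^2$ of that plane, and $k\mu_k^{(n-2)/2}\to0$.

\smallskip
\noindent\textbf{(Q2)} (\cite[Theorem 1.1]{MW}.) Write $Q=Q_k$ and $z_0=\frac{n-2}2Q+y\cdot\nabla Q$. Every solution of $\Delta z+p|Q|^{p-1}z=0$ with $|z|\le CU$ is a linear combination of
\[
z_0,\qquad \partial_jQ,\qquad |y|^2\partial_iQ-2y_iz_0,\qquad y_i\partial_jQ-y_j\partial_iQ\qquad(i=1,2,\ \ 1\le j\le n).
\]
In \cite{MW} this is proved assuming the inequality \eqref{cond}, which involves only $n$ and which we verify in Lemma \ref{poly}. For $n=3$ we rely, like \cite{DM}, on the journal version of \cite{MW}; the arXiv version is written for $n\ge4$.

\smallskip
Let $\pi(y)=\big(\frac{2y}{1+|y|^2},\frac{|y|^2-1}{|y|^2+1}\big)\in\Sn$, with poles $S=\pi(0)$ and $N=\pi(\infty)$. To a function $v$ on $\Sn$ we associate $w=U\cdot(v\circ\pi)$. Then
\[
-\Delta w=U^p\,(Av)\circ\pi,\qquad A=1-\tfrac4{n(n-2)}\Delta_{\Sn}.
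\]
Integrals on $\Sn$, the norms $\|\cdot\|_r$ and the pairing $\ip\cdot\cdot$ refer to the measure $U^{p+1}dy$, a multiple of the round volume. Thus $\int|\nabla w|^2dy=\ip{Av}v$ and $\int|w|^{p+1}dy=\int|v|^{p+1}$.

The crown becomes a bounded solution $q=q_k$ of $Aq=|q|^{p-1}q$. By elliptic regularity it is $C^3$, and smooth where it does not vanish. It is even in the coordinates $\omega_2,\dots,\omega_{n+1}$ of $\omega\in\Sn$. With $\rho=\omega_1^2+\omega_2^2$, (Q1) gives
\begin{equation}\label{rough}
q_k\le2,\qquad q_k\to1\ \text{ locally uniformly in }\{\rho<1\}.
\end{equation}

Let $\M$ be the group of orientation preserving M\"obius maps of $\Sn$, with any Riemannian metric. For $g\in\M$, with conformal factor $|g'|$, put
\[
W_g=|g'|^{\frac{n-2}2}\,q\circ g,\qquad \K_g=\{Z\in C^2(\Sn):AZ=p|W_g|^{p-1}Z\}.
\]
Each $W_g$ solves the same equation as $q$ and has the same energy, and $g\mapsto W_g$ is $C^3$ with values in $C(\Sn)$. The functions in (Q2) are derivatives of this action at the identity. Hence, by conformal covariance, $\dim\K_g$ is constant and
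\begin{equation}\label{nondeg}
\K_g=\{\partial_XW_g:X\in T_g\M\}.
\end{equation}
It follows that the $L^2$-orthogonal projection $\Pi_g$ onto $\K_g$ is a $C^2$ function of $g$, with values in the bounded operators from $L^1$ to $C(\Sn)$.

\begin{lemma}\label{sym}
For large $k$, $q$ depends only on $(\omega_1,\omega_2)$.
\end{lemma}

\begin{proof}
Fix $3\le l\le n$. Consider the elements of $\K_{\rm id}$ that are odd in $\omega_l$ and invariant under the rotation by $2\pi/k$. Taking odd parts and averaging in (Q2) leaves only $\partial_lQ$, so they form a space of dimension at most one. This space contains
\[
Z'=(\omega_l\partial_{n+1}-\omega_{n+1}\partial_l)q,\qquad Z''=\nabla\omega_l\cdot\nabla q-\tfrac{n-2}2\,\omega_l\,q,
\]
which come from a rotation and from the conformal field $\nabla\omega_l$. The first is odd in $\omega_{n+1}$. The second is even in $\omega_{n+1}$, and by \eqref{rough} it is nonzero at the point $\omega_l=1$. Hence $Z'=0$. As $l$ varies, these rotations generate the group $SO(n-1)$ of the last $n-1$ coordinates.
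\end{proof}

In particular $q$ has a constant value $q_0$ on the sphere $\{\rho=0\}$, which contains both poles.

\begin{lemma}\label{max}
For large $k$ there is $\beta>0$ such that $q=q_0-\beta\rho+O(\rho^{3/2})$. Consequently, for some $\rho_0>0$, we have $0<q<q_0$ on $\{0<\rho\le\rho_0\}$.
\end{lemma}

\begin{proof}
Lemma \ref{sym} and the $k$-fold symmetry give the expansion with some $\beta\in\R$. The equation at $S$ gives $4\beta=\frac{n(n-2)}4(q_0^p-q_0)$. So we must show that $q_k(S)>1$. Suppose that this fails along a sequence $k\to\infty$.

Testing the equation with $q_k^+$ shows that $\max q_k>1$. The function $w_k=(q_k-1)/(\max q_k-1)$ has maximum $1$ and solves
\[
-\Delta_{\Sn}w_k=a_kw_k,\qquad a_k=\frac{n(n-2)}4\,\frac{|q_k|^{p-1}q_k-q_k}{q_k-1}.
\]
By \eqref{rough}, $a_k\to n$ locally uniformly in $\{\rho<1\}$, and $a_k\le C$ where $w_k>0$. Thus $-\Delta_{\Sn}w_k^+\le Cw_k^+$, which gives $1\le C\|w_k^+\|_2$ \cite[Theorem 8.17]{GT}. As $w_k^+\le1$, the maximum of $w_k$ on some fixed compact subset of $\{\rho<1\}$ stays above a positive constant. Harnack's inequality for $1-w_k\ge0$ \cite[Theorems 8.17--8.18]{GT} then bounds $w_k$ locally in the connected set $\{\rho<1\}$. So a subsequence converges there, locally uniformly, to a solution of
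\[
\Delta_{\Sn}w+nw=0,\qquad w\not\equiv0,\qquad w\le1,\qquad w(S)\le0 .
\]
By the symmetries of $q_k$, the limit depends only on $\rho$, and the equation reads
\[
4\rho(1-\rho)w''+(4-2(n+1)\rho)w'+nw=0.
\]
Since $w$ is bounded at $\rho=0$, we have $w=w(S)\sum b_j\rho^j$, where
\[
b_0=1,\qquad (j+1)^2b_{j+1}=(j-\tfrac12)(j+\tfrac n2)b_j .
\]
In particular $w(S)<0$. For $j\ge1$ we have $b_j<0$ and $j|b_{j+1}|\ge(j-1)|b_j|$, so $\sum b_j=-\infty$. Hence $w\to+\infty$ as $\rho\to1$, which contradicts $w\le1$.
\end{proof}

From now on $k$ is large and fixed. Constants may depend on $k$ and $\Omega$, but not on $\ep$.

\section{The first approximation and the Green operator}\label{green}

The set $D_\ep=\pi(\Omega_\ep/\la)$ is the sphere with two holes, which shrink to $S$ and $N$. The substitution
\begin{equation}\label{uv}
u(x)=\la^{-\frac{n-2}2}U(y)\,v(\pi(y)),\qquad y=x/\la,
\end{equation}
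turns \eqref{P} into $Av=|v|^{p-1}v$ in $D_\ep$, with $v=0$ outside $D_\ep$.

Let $G=A^{-1}$, let $G_\ep$ be the Dirichlet Green operator of $A$ in $D_\ep$, extended by zero, and let $T_\ep=G-G_\ep$. Our first approximation is $G_\ep(|W_g|^{p-1}W_g)=W_g-T_\ep(|W_g|^{p-1}W_g)$. The three operators have symmetric kernels, and
\[
0\le G_\ep(\pi(y),\pi(z))\le G(\pi(y),\pi(z))=\frac{\Gamma(y-z)}{U(y)U(z)}=\frac{c_n}{|\pi(y)-\pi(z)|^{n-2}} .
\]
Also $G1=1$ and $\|G\sigma\|_{C^1}\le C\|\sigma\|_\infty$. Put $s=\frac n{n-1}$, the exponent conjugate to $n$. The functions $G_\omega=G(\omega,\cdot)$ are bounded in $L^s$. Therefore
\begin{equation}\label{bounds}
\|T\sigma\|_s\le C\|\sigma\|_1,\qquad \|T\sigma\|_\infty\le C\|\sigma\|_n\qquad\text{for }T=G,\ G_\ep,\ T_\ep .
\end{equation}
The choice \eqref{lambda} gives the two holes the same weight
\[
\kappa:=\alpha_n^2\gamma_n^{-1}(\ep/\la)^{n-2}=\alpha_n^2\gamma_n^{-2}\la^{n-2}H(0,0),
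\]
which is a constant multiple of $\ep^{(n-2)/2}$.

\begin{lemma}\label{exp}
Uniformly for $\|\sigma\|_\infty\le1$, as $\ep\to0$,
\begin{gather}
|T_\ep\sigma|\le C\kappa\,(G_S+G_N),\label{T1}\\
T_\ep\sigma=\kappa\big[(G\sigma)(S)\,G_S+(G\sigma)(N)\,G_N\big]+o(\kappa)\quad\text{in }L^s.\label{T2}
\end{gather}
Moreover $\|T_\ep\|_{L^s\to L^s}\to0$.
\end{lemma}

\begin{proof}
In the variable $y$ we have $G_N=\gamma_n/(\alpha_nU)$ and $G_S=|y|^{2-n}G_N$. The positive functions
\[
h_S=\kappa G_S,\qquad h_N=\kappa G_N\,\frac{H(\la y,0)}{H(0,0)}
\]
solve $Ah=0$ in $D_\ep$, because $Uh$ is harmonic. By the definition of $\kappa$, each equals $1+o(1)$ on the boundary of its own hole and $o(1)$ on the boundary of the other. The function $T_\ep\sigma$ also solves $Ah=0$ in $D_\ep$. On the holes it equals $G\sigma$, which is uniformly bounded and Lipschitz. The maximum principle gives
\begin{equation}\label{T3}
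|T_\ep\sigma-(G\sigma)(S)h_S-(G\sigma)(N)h_N|\le o(1)(h_S+h_N)\quad\text{in }D_\ep .
\end{equation}
On the holes, $|T_\ep\sigma|\le1\le C\kappa(G_S+G_N)$. This proves \eqref{T1}, and \eqref{T2} follows by dominated convergence. Finally, $T_\ep$ has norm $O(\kappa)$ from $L^\infty$ to $L^s$ and norm $O(1)$ from $L^1$ to $L^s$. Riesz--Thorin interpolation gives the last claim.
\end{proof}

\section{The leading term of the energy}\label{lead}

We shall see that the reduced energy is governed by
\[
\Psi(g)=\tfrac12\big(W_g(S)^2+W_g(N)^2\big).
\]
Let $\M_0=\{g\in SO(n+1):\rho(gS)=0\}$. For $g\in\M_0$, choose $O\in SO(n-1)$ with $OgS=S$. Then $R=Og$ fixes the poles, so it is a rotation of the variable $y$. Lemma \ref{sym} gives
\begin{equation}\label{M0}
W_g=q\circ R,\qquad R\in SO(n).
\end{equation}

\begin{proposition}\label{crit}
Let $\Psi_\ep$ be $C^2$ functions on a neighbourhood $\V$ of $\M_0$ in $\M$, with $d\Psi_\ep\to d\Psi$ uniformly. For small $\ep$, $\Psi_\ep$ has a critical point $g_\ep$ such that $\operatorname{dist}(g_\ep,\M_0)\to0$.
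\end{proposition}

\begin{proof}
Since $\V$ can be shrunk at will, it is enough to find a critical point in $\V$. The M\"obius identity $|gS-gN|^2=4|g'(S)||g'(N)|$ gives
\begin{equation}\label{Phi}
\Phi(g):=W_g(S)W_g(N)=q(gS)\,q(gN)\Big(\frac{|gS-gN|}2\Big)^{n-2}.
\end{equation}
Let $\delta_t\in\M$ be the dilation $y\mapsto e^{2t/(n-2)}y$. Replacing $g$ by $g\delta_t$ multiplies $W_g(S)$ by $e^t$ and $W_g(N)$ by $e^{-t}$. So $\Sigma=\{g:W_g(S)=W_g(N)>0\}$ is a smooth hypersurface, the map $(t,g)\mapsto g\delta_t$ identifies $\R\times\Sigma$ with an open subset of $\M$, and
\[
\Psi(t,g)=\Phi(g)\cosh2t .
\]
For $0\le\eta<q_0^2$ let
\[
K_\eta=\{g\in\Sigma:\ \rho(gS)\le\rho_0,\ \rho(gN)\le\rho_0,\ \Phi(g)\ge q_0^2-\eta\}.
\]
On this set $|gS-gN|$ and $|g'(S)|^{n-2}=\Phi(g)/q(gS)^2$ lie between positive constants. The data $(gS,gN,|g'(S)|)$ determine $g$ up to a rotation fixing the poles, so $K_\eta$ is compact. By \eqref{Phi} and Lemma \ref{max}, $g\in K_0$ means that $gN=-gS$, $\rho(gS)=0$ and $|g'(S)|=1$. That is, $K_0=\M_0$.

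Hence, for small $\eta>0$, the block $\mathcal B=[-\eta,\eta]\times K_\eta$ lies in the interior of $\V$, and the inequalities on $\rho$ are strict on $K_\eta$. By Sard's theorem we may take $q_0^2-\eta$ to be a regular value of $\Phi|_\Sigma$. For a product metric, the field $\nabla\Psi$ points strictly out of $\mathcal B$ across the faces $t=\pm\eta$, and strictly into $\mathcal B$ across the face $\Phi=q_0^2-\eta$. The same holds for $\nabla\Psi_\ep$ when $\ep$ is small.

Follow the flow of $\nabla\Psi_\ep$ from $(t,{\rm id})$, $|t|\le\eta$. The values of $t$ whose orbit first leaves $\mathcal B$ through $\{t=\eta\}$, and those whose orbit first leaves through $\{t=-\eta\}$, form two disjoint, nonempty, relatively open sets. They cannot cover $[-\eta,\eta]$, so some orbit stays in $\mathcal B$ forever. As $\Psi_\ep$ is bounded along it, $\min_{\mathcal B}|\nabla\Psi_\ep|=0$.
\end{proof}

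\section{Scheme of the proof}\label{scheme}

Fix a compact neighbourhood $\V$ of $\M_0$. All estimates below are uniform in $g\in\V$, and we often write $W,\Pi$ for $W_g,\Pi_g$. Put $M=1+\max_{\V}\|W_g\|_\infty^p$. Let $f(t)=|t|^{p-1}t\,\chi(t)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-M,M]$. Then $W=Gf(W)$. Since $s-1\le\min\{1,p-1\}$, the function $f'$ is H\"older continuous with exponent $s-1$. As $n(s-1)=s$, we get
\begin{equation}\label{taylor}
\|f(v+\phi)-f(v)-f'(v)\phi\|_1\le C\|\phi\|_s^s,\qquad
\|f'(v+\phi)-f'(v)\|_n\le C\|\phi\|_s^{s-1}.
\end{equation}
In particular $v\mapsto f(v)$ is $C^1$ from $L^s$ to $L^1$.

We first solve the auxiliary problem
\begin{equation}\label{aux}
v=G_\ep\sigma,\qquad\text{where}\quad v=W+\phi,\quad \sigma=f(v)+\Pi\phi .
\end{equation}
The next two propositions are proved in Sections \ref{lin} and \ref{nonlin}.

\begin{proposition}\label{linear}
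The operator $L_g\psi=\psi-G\big(f'(W_g)\psi+\Pi_g\psi\big)$ is invertible on $L^s$, and $\|L_g^{-1}\|\le C$ for $g\in\V$.
\end{proposition}

\begin{proposition}\label{nonlinear}
For small $\ep$, problem \eqref{aux} has a solution $\phi\in L^s$ that is a $C^1$ function of $g\in\V$ and satisfies
\begin{equation}\label{est}
\|\phi\|_s\le C\kappa,\qquad \|\sigma\|_\infty\le C,\qquad \|v-G_\ep f(W)\|_\infty+\|G\sigma-W\|_\infty=o(1).
\end{equation}
\end{proposition}

Since $|G_\ep f(W)|\le M-1$, we have $|v|\le M$ for small $\ep$, and the truncation has no effect. So $v$ gives a solution of \eqref{P} as soon as $\zeta:=\Pi\phi$ vanishes. Define the reduced energy
\[
F_\ep(g)=\frac12\ip\sigma v-\frac1{p+1}\int|v|^{p+1}-\frac12\|\zeta\|_2^2 .
\]

\begin{lemma}\label{natural}
The function $F_\ep$ is $C^2$, and for $X\in T_g\M$,
\begin{equation}\label{dF}
\partial_XF_\ep=\ip\zeta{\partial_XW-(\partial_X\Pi)\phi}.
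\end{equation}
If $\ep$ is small, then $\zeta=0$ at every critical point of $F_\ep$.
\end{lemma}

\begin{proof}
As functions of $g$, $v$ is $C^1$ in $L^s$, while $\sigma$ is bounded in $L^\infty$ and continuous in $L^1$, hence continuous in $L^n$. For two values of $g$, the symmetry of $G_\ep$ gives
\[
\ip{\sigma_1}{v_1}-\ip{\sigma_0}{v_0}=\ip{\sigma_1+\sigma_0}{v_1-v_0}.
\]
So $\frac12\ip\sigma v$ has derivative $\ip\sigma{\partial_Xv}$, and
\[
\partial_XF_\ep=\ip{\sigma-f(v)}{\partial_Xv}-\ip\zeta{\partial_X\phi+(\partial_X\Pi)\phi}.
\]
This is \eqref{dF}. Its right side is $C^1$ in $g$, so $F_\ep$ is $C^2$.

By \eqref{nondeg}, the map $X\mapsto\partial_XW$ has constant rank and range $\K_g$. We can therefore choose $X$ with $\partial_XW=\zeta$ and $|X|\le C\|\zeta\|_2$. At a critical point, \eqref{dF} then gives $\|\zeta\|_2^2\le C\kappa\|\zeta\|_2^2$.
\end{proof}

\begin{lemma}\label{gradient}
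As $\ep\to0$, $\kappa^{-1}dF_\ep\to d\Psi$ uniformly on $\V$.
\end{lemma}

\begin{proof}
Let $|X|\le1$ and $Z=\partial_XW$, so that $G(f'(W)Z)=Z$. By \eqref{dF}, $\partial_XF_\ep=\ip\zeta Z+O(\kappa^2)$. Write \eqref{aux} as
\[
\phi=G\big(f(v)-f(W)+\zeta\big)-T_\ep\sigma
\]
and pair it with $f'(W)Z$. The result is
\[
\ip\zeta Z=\ip{T_\ep\sigma}{f'(W)Z}-\ip{f(v)-f(W)-f'(W)\phi}Z .
\]
The last term is $O(\kappa^s)=o(\kappa)$, by \eqref{taylor} and \eqref{est}. In the other term we use \eqref{T2}, the convergence $G\sigma-W\to0$, and the identity $\ip{G_\omega}{f'(W)Z}=Z(\omega)$. This gives
\[
\ip\zeta Z=\kappa\big(W(S)Z(S)+W(N)Z(N)\big)+o(\kappa)=\kappa\,\partial_X\Psi+o(\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gradient} and Proposition \ref{crit}, $F_\ep$ has critical points $g_\ep$ approaching $\M_0$. By Lemma \ref{natural}, the corresponding $v$ gives, through \eqref{uv}, a solution $u_\ep$ of \eqref{P}.

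By \eqref{M0} there are $R_\ep\in SO(n)$ such that $\bar q=q\circ R_\ep$ satisfies $\|W_{g_\ep}-\bar q\|_\infty\to0$. Hence \eqref{est} gives $\|v-G_\ep f(\bar q)\|_\infty\to0$, where $G_\ep f(\bar q)=\bar q-T_\ep f(\bar q)$ is the projected profile. By \eqref{T1},
\[
|v-\bar q|\le o(1)+C\kappa\big(|y|^{2-n}+|y|^{n-2}\big),
\]
which is \eqref{shape}. Since $Q_k$ changes sign, so does $u_\ep$.

The functions $v$ and $\bar q$ are uniformly bounded and $\|v-\bar q\|_1\to0$. So the squared $\mathcal D^{1,2}$ distance from $u_\ep$ to the profile, which equals $\ip{f(v)}v-2\ip{f(\bar q)}v+\ip{f(\bar q)}{\bar q}$, tends to zero. Finally,
\[
E(u_\ep)=\frac1n\int|v|^{p+1}=\frac1n\int|W_{g_\ep}|^{p+1}+O(\|\phi\|_1)=E(Q_k)+O(\kappa).\qedhere
\]
\end{proof}

\section{The linear problem: proof of Proposition \ref{linear}}\label{lin}

Since $G$ is compact on $L^s$, the operator $L_g$ is invertible if it is injective. Let $L_g\psi=0$. Then $(A-f'(W))\psi=\Pi\psi$, and $\psi\in C^2$ by elliptic regularity. Pairing with $\Pi\psi\in\K_g$ gives $\Pi\psi=0$. Hence $\psi\in\K_g$, and so $\psi=\Pi\psi=0$. The bound on $L_g^{-1}$ follows because $L_g$ is continuous in $g$ and $\V$ is compact. \qed

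\section{The nonlinear problem: proof of Proposition \ref{nonlinear}}\label{nonlin}

We seek a zero of the $C^1$ map
\[
\mathcal F(g,\phi)=W+\phi-G_\ep\big(f(W+\phi)+\Pi\phi\big)\in L^s .
\]
By \eqref{T1}, $\mathcal F(g,0)=T_\ep f(W)$ has norm $O(\kappa)$. Moreover
\[
\partial_\phi\mathcal F-L_g=T_\ep\circ\big(f'(W)+\Pi\big)-G_\ep\circ\big(f'(W+\phi)-f'(W)\big).
\]
By Lemma \ref{exp}, \eqref{bounds} and \eqref{taylor}, this operator has norm at most $o(1)+C\|\phi\|_s^{s-1}$ on $L^s$. So, for small $\ep$, the map $\phi\mapsto\phi-L_g^{-1}\mathcal F(g,\phi)$ is a $\frac12$-contraction of a small fixed ball of $L^s$. Its fixed point satisfies $\|\phi\|_s\le C\kappa$, and is $C^1$ in $g$ by the implicit function theorem.

Since $f$ is bounded and Lipschitz, $\sigma-f(W)$ is $O(1)$ in $L^\infty$ and $O(\kappa)$ in $L^1$. Hence it tends to zero in $L^n$. Applying $G_\ep$ and $G$ to it and using \eqref{bounds}, we obtain the rest of \eqref{est}. \qed

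\section{Appendix}

We first check the hypothesis of \cite[Theorem 1.1]{MW}, which was tested numerically there for $n\le48$. As we recall it, the journal version treats $n=3$ with the auxiliary function below. The same function works in all dimensions.

\begin{lemma}\label{poly}
For $n\ge3$, the function $\Lambda(x)=\sum_{j\ge1}j^{-n}(1-\cos jx)$ satisfies
\begin{equation}\label{cond}
\Lambda''<\frac{n-2}{n-1}\,\frac{(\Lambda')^2}\Lambda\qquad\text{on }(0,\pi).
\end{equation}
\end{lemma}

\begin{proof}
If $n=3$, then $-\Lambda'''=\frac12\cot\frac x2>0$. If $n\ge4$, then
\[
-\Lambda'''(x)=\sum_{j\ge1}\frac{\sin jx}{j^{n-3}}=\frac1{(n-4)!}\int_0^\infty\frac{t^{n-4}\sin x}{2(\cosh t-\cos x)}\,dt>0 .
\]
The function $(\Lambda')^2-2\Lambda\Lambda''$ vanishes at $0^+$ and has derivative $-2\Lambda\Lambda'''>0$, so it is positive. As $\frac12\le\frac{n-2}{n-1}$, this gives \eqref{cond}.
\end{proof}

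The last result plays no part in the proof of Theorem \ref{main}. It only shows that the rotation belongs in the statement.

\begin{proposition}\label{rot}
Let $k$ be large and $\Omega=\{x\in B(0,2):|x|^{n-2}(1+\tau x_1x_3)<1\}$, with $\tau>0$ small. No sequence of solutions of \eqref{P} with $\ep\to0$ satisfies \eqref{shape} with $R_\ep=I$.
\end{proposition}

\begin{proof}
Here $H(x,0)=\gamma_n(1+\tau x_1x_3)$. Put $\mathcal G=\Gamma-H(\cdot,0)$ and $Y=x_1\partial_3-x_3\partial_1$. Suppose that such solutions exist. Define $v$ by \eqref{uv}, and let $\sigma=|v|^{p-1}v$ and $\hat u=\la^{-(n-2)/2}u_\ep$, extended by zero. Then $v$ is uniformly bounded, $v\to q$ away from the poles, and $v=G\sigma-T_\ep\sigma$. From \eqref{T1} and \eqref{T3} we get
\begin{equation}\label{far}
\sigma=c_\ep+O\big(\la/|x|+|x|\big)\ \text{ for }|x|\ge\la,\qquad \hat u\to c\,\mathcal G\ \text{ in }\Omega\setminus\{0\},
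\end{equation}
with constants $c_\ep$ and $c=\alpha_nq_0/\gamma_n>0$.

The measure $\nu=-\Delta\hat u$ on $\Omega$ has two parts. The first is $\la^2|\hat u|^{p-1}\hat u\,dx=U^p\sigma\,dy$, whose density in $x$ is $O(\la^2(\la+|x|)^{-n-2})$. The second lives on $\partial B(0,\ep)$, and its total variation is at most that of the first. Hence the harmonic function
\[
h=\Gamma*\nu-\hat u=\int H(\cdot,z)\,d\nu(z)
\]
tends to $cH(\cdot,0)$ in $C^1(\overline\Omega)$, the constant being fixed by \eqref{far}. Since $\nabla_xH(0,0)=0$, we also have $|\nabla h(0)|\le C\int|z|\,d|\nu|=O(\la)$.

Let $O_\theta$ be the rotations generated by $Y$. The integral $\iint\Gamma(O_\theta x-z)\,d\nu\,d\nu$ is even in $\theta$, so $\int Y(\Gamma*\nu)\,d\nu=0$. Also $\int Y\hat u\,d\nu=0$, because $Y\hat u=0$ on $\partial B(0,\ep)$ and $\int Y(|\hat u|^{p+1})\,dx=0$. Therefore
\[
\int Yh\,d\nu=0 .
\]
Taylor expansion gives $Yh=\ell+b+o(1)|x|^3$. Here $\ell$ is linear with coefficients $O(\la)$, and $b$ is a harmonic quadratic form tending to $cYH(\cdot,0)=c\gamma_n\tau(x_1^2-x_3^2)$. Dominated convergence and the symmetries of $Q_k$ give $\int x\,d\nu=o(\la)$, and $\int|x|^3d|\nu|=O(\la^2)$. Thus $\la^{-2}\int b\,d\nu\to0$.

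Split this integral at $|x|=r\la$ and $|x|=1/r$, with $r$ large. The outer part tends to
\[
-c^{p+1}\int_{\Omega\setminus B(0,1/r)}\mathcal G^p\,Y\mathcal G\,dx=0.
\]
The middle part is $O(1/r)$ by \eqref{far}, since $b$ has mean zero on spheres. The measure on $\partial B(0,\ep)$ contributes $O(\ep)$. Passing to the limit in the inner part, we find
\[
\int_{|y|<r}(y_1^2-y_3^2)\,\Delta Q_k\,dy=O(1/r).
\]
By Green's formula the left side is $r^{n+3}(r^{-2}m(r))'$, where $m(r)=\int_{\mathbb S^{n-1}}Q_k(r\vartheta)(\vartheta_1^2-\vartheta_3^2)\,d\vartheta$. Integrating from infinity gives $r^nm(r)\to0$. But $\rho=4(y_1^2+y_2^2)/(1+|y|^2)^2$, so Lemma \ref{max} yields
\[
r^nm(r)\to-4\alpha_n\beta\int_{\mathbb S^{n-1}}(\vartheta_1^4-\vartheta_1^2\vartheta_3^2)\,d\vartheta<0,
\]
a contradiction.
\end{proof}

\end{document}
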